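\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Entropy Inequalities for\\ High-Dimensional Ultra-Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wang proved that $\delta$-ultra-log-concave measures on $\N^d$ satisfy a Poincar\'e inequality with constant $\delta$ and, when $\delta=1$, a Wu-type modified log-Sobolev inequality. We prove a dimension-free entropy inequality for every $\delta>0$ that contains both results. For $\delta\le1$ its cost function is pointwise the smallest possible, and products of negative binomial or Poisson laws give equality. We also determine the best uniform constants in the Wu-type and standard modified log-Sobolev inequalities for all $\delta$. Both are zero for $\delta<1$, and both are those of a Bernoulli measure for $\delta>1$. Applications include negative binomial domination, a Bernstein inequality for Lipschitz functions, and entropy decay for repulsive systems. The proof applies a nonlinear Bochner formula to an extremal function.
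\end{abstract}

\section{Introduction}

On $\mathbb R^d$, a positive lower bound on the Hessian of a potential controls both variance and entropy \cite{BE85}. Chen and Wang \cite{CW26} recently proposed a counterpart of this hypothesis on $\N^d$, called $\delta$-ultra-log-concavity. They showed that the associated birth-death chain has spectral gap at least $\delta$. Their entropy inequality, however, is proved through a covariance bound for all exponential tilts. It does not apply when $\delta<1$, and its constant does not improve when $\delta>1$. The range $\delta<1$ contains their applications to interacting queues and to hardcore and Potts models.

We therefore ask: \emph{What is the strongest entropy inequality implied by $\delta$-ultra-log-concavity?} The natural guess is a modified log-Sobolev inequality with constant $\delta$. We prove this for $\delta\ge1$, disprove it for every $\delta<1$, and find its optimal replacement in that range.

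\subsection{Ultra-Log-Concave Distributions and Cost Functions}

Throughout, $\mu$ is a probability measure on $\N^d$ with downward closed support $S$, and $\kappa:=1-\delta$. Put $a(x):=x!\,\mu(x)$, where $x!=\prod_i x_i!$. For $x\in S$ let
\[
b_i(x):=\frac{a(x+e_i)}{a(x)},\qquad b_{ij}(x):=\frac{a(x+e_i+e_j)}{a(x)},\qquad H_{ij}(x):=b_i(x)b_j(x)-b_{ij}(x).
\]
For $\delta>0$, the measure is \emph{$\delta$-ultra-log-concave} ($\delta$-ULC) if
\begin{equation}\label{eq:ulc}
H(x)+\kappa\diag(b(x))\succeq 0\qquad\text{for all }x\in S.
\end{equation}
This is the definition in \cite{CW26}, up to a diagonal congruence. The \emph{birth-death chain} moves from $x$ to $x+e_i$ at rate $b_i(x)$ and to $x-e_i$ at rate $x_i$. We write $\cE$ for its Dirichlet form.

A \emph{cost} is a function $c:(0,\infty)\to[0,\infty]$ with $c(1)=0$. For $f:S\to(0,\infty)$ define
\[
\theta_i(x):=\frac{f(x+e_i)}{f(x)},\qquad \cI_c(f):=\E_\mu\Big[f\sum_{i=1}^d b_i\,c(\theta_i)\Big],
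\]
omitting terms with $b_i=0$. The cost $\varphi(\theta):=(\theta-1)\log\theta$ gives $\cE(\log f,f)$. The smaller cost $\psi_1(\theta):=\theta\log\theta-\theta+1$ gives the Wu-type energy of \cite{CW26}, which we denote by $\cW(f)$. We call $c$ \emph{$\delta$-valid} if
\[
\Ent_\mu[f]\le\cI_c(f)
\]
for every $d$, every $\delta$-ULC measure $\mu$ on $\N^d$, and every positive $f\in L^1(\mu)$.

\subsection{Functional Inequalities}

For $\delta\ne1$ define, with $0\log0=0$,
\[
\psi_\delta(\theta):=
\begin{cases}
\displaystyle \theta\log\theta+\frac{1-\kappa\theta}{\kappa}\log\frac{1-\kappa\theta}{\delta},&\kappa\theta\le1,\\[1ex]
+\infty,&\kappa\theta>1.
\end{cases}
\]
Thus $\psi_\delta(1)=\psi_\delta'(1)=0$ and $\psi_\delta''(\theta)=1/(\theta(1-\kappa\theta))$, also for $\delta=1$. If $\delta\le1$, set $\bar\psi_\delta:=\psi_\delta$. If $\delta>1$, put $T:=4+3/(\delta-1)$ and let $\bar\psi_\delta$ be the $C^2$ function that equals $\psi_\delta$ on $(0,T]$ and has second derivative $1/(4\delta\theta)$ on $[T,\infty)$.

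\begin{theorem}[Optimal entropy inequality]\label{thm:main}
Let $\delta>0$.
\begin{enumerate}
\item Every $\delta$-ULC measure $\mu$ and every positive $f\in L^1(\mu)$ satisfy
\[
\Ent_\mu[f]\le\E_{x\sim\mu}\Big[f(x)\sum_{i=1}^d b_i(x)\,\bar\psi_\delta\Big(\frac{f(x+e_i)}{f(x)}\Big)\Big].
\]
\item Every $\delta$-valid cost $c$ satisfies $c\ge\psi_\delta$ on $(0,\infty)$.
\end{enumerate}
In particular, for $0<\delta\le1$, a cost $c$ is $\delta$-valid if and only if $c\ge\psi_\delta$.
\end{theorem}

The case $\delta=1$ of the first part is \cite[Theorem 1.3]{CW26}. Since $\psi_\delta''(1)=1/\delta$, linearizing at $f=1$ gives the Poincar\'e inequality $\delta\,\mathbf{Var}_\mu[g]\le\cE(g,g)$ of \cite[Theorem 1.1]{CW26}. Our proof uses neither result.

For $\delta<1$, the inequality is informative when adding a particle multiplies $f$ by at most $1/(1-\delta)$. The second part shows that this threshold is exact: no finite cost can be assigned to any larger ratio. For $\delta>1$ we do not determine the least cost at ratios above $T$. This has no effect on the following constants.

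\begin{theorem}[Optimal modified log-Sobolev constants]\label{thm:constants}
Let $w(\delta)$ and $\rho(\delta)$ be the largest constants such that
\[
w(\delta)\,\Ent_\mu[f]\le\cW(f),\qquad \rho(\delta)\,\Ent_\mu[f]\le\cE(\log f,f)
\]
for all $\delta$-ULC measures $\mu$ and all positive $f\in L^1(\mu)$. Then $w(\delta)=\rho(\delta)=0$ for $\delta<1$, and $w(1)=\rho(1)=1$. For $\delta>1$,
\[
w(\delta)=\frac{\delta-1}{\log\delta},\qquad
\rho(\delta)=\inf_{\theta\ne1}\frac{(\theta-1)\log\theta}{\psi_\delta(\theta)}\in[\delta,2\delta].
\]
These are the constants of the Bernoulli measure with mean $1-1/\delta$.
\end{theorem}

Although both constants vanish for $\delta<1$, Theorem~\ref{thm:main} still gives dimension-free concentration there. The next result extends the Poisson domination of \cite[Theorem 1.4]{CW26} and also covers nonlinear observables.

\begin{theorem}[Concentration]\label{thm:conc}
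Let $\mu$ be $\delta$-ULC with $0<\delta\le1$, and let $X\sim\mu$. The means $m_i:=\E X_i$ are finite, and the following hold.
\begin{enumerate}
\item \textbf{Negative binomial domination:} If $z_i>0$ and $\kappa z_i<1$ for all $i$, then
\[
\E\Big[\prod_i z_i^{X_i}\Big]\le\prod_i\Big(\frac{\delta}{1-\kappa z_i}\Big)^{\delta m_i/\kappa}.
\]
For $\delta=1$ the right side is read as $\exp(\sum_i m_i(z_i-1))$.
\item \textbf{Bernstein inequality:} Suppose $|F(x+e_i)-F(x)|\le L_i$ whenever $x+e_i\in S$. Put $V:=\sum_i m_iL_i^2$ and $L:=\max_iL_i$. Then, for $t>0$,
\[
\mathbf{Pr}[F(X)-\E F(X)\ge t]\le\exp\Big(-\frac{\delta t^2}{2(V+Lt)}\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Examples and Applications}

\paragraph{Repulsive systems.}
One more local hypothesis restores the Wu-type inequality for all $f$. Call $\mu$ \emph{$\Lambda$-repulsive} if, whenever $x+e_i\in S$,
\[
b_j(x+e_i)\le b_j(x)\ \text{ for all }j,\qquad \sum_{j\ne i}\big(b_j(x)-b_j(x+e_i)\big)\le\Lambda .
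\]

\begin{theorem}\label{thm:rep}
Let $0<\delta<1$. If $\mu$ is $\delta$-ULC and $\Lambda$-repulsive, then $\Ent_\mu[f]\le M\,\cW(f)$ for all positive $f\in L^1(\mu)$, where
\[
M:=\frac2\delta+\frac{2\Lambda\log(1/\delta)}{\kappa\log(1/\kappa)}.
\]
\end{theorem}

For fixed $\delta$, the dependence on $\Lambda$ is optimal up to a factor $\log\Lambda$ (Example~\ref{ex:bip}).

\paragraph{Hardcore model.}
Consider a random $\Delta$-regular graph on $n$ vertices with fugacity $\lambda\le K(\log\Delta)/\Delta$. This allows $\lambda$ to exceed the uniqueness threshold by a factor of order $\log\Delta$. For large $\Delta$, Theorem~\ref{thm:rep} gives the Glauber dynamics a modified log-Sobolev constant $\Omega_K(1/n)$, independent of the degree (Example~\ref{ex:hc}).

\paragraph{Slow mixing.}
For each $\delta<1$, some $\delta$-ULC measures on $\{0,1\}^d$ have birth rates at most $1$ and continuous-time mixing time $\Omega(d)$ (Proposition~\ref{prop:slow}). So no other method can derive logarithmic mixing from \eqref{eq:ulc} alone.

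\subsection{Our Approach}

We maximize $\Ent_\mu[f]-(1+\eta)\cI_\psi(f)$ and take a discrete gradient of the Euler--Lagrange equation. The variation of the birth rates then acts on the vector with entries $\xi(\theta_i)$, where $\xi(\theta)=\theta\psi'(\theta)-\psi(\theta)$. Pairing the equation with that same vector produces the quadratic form of $H$, to which \eqref{eq:ulc} applies. The remainder is a sum over lattice squares and is nonnegative whenever $\xi$ is convex. It follows that the maximizer is constant. The cost $\psi_\delta$ is the one for which the first-order terms cancel exactly. The measure $\mu$ is never tilted, which is why the argument reaches $\delta<1$.

\subsection{Related Work}

\paragraph{Local curvature conditions.}
On $\{0,1\}^d$, condition \eqref{eq:ulc}, the spectral gap, and a modified log-Sobolev inequality at $\delta=1$ are due to Chen, Chen, Chen, Yin, and Zhang \cite{CCCYZ25}. Bochner proofs of the spectral gap appear in \cite{KKO13,GJMPPS26,CW26}. Our formula is a nonlinear version of theirs. Earlier discrete Bochner arguments for entropy include \cite{CDPP09,DPP13,Joh17}. Applying a Bochner identity to an extremal function goes back to Rothaus \cite{Rot86} for diffusions.

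\paragraph{Entropy from spectral hypotheses.}
The closest result for $\delta<1$ is due to Miao and Yin \cite{MY26}. Suppose that a $\delta$-ULC measure on $\{0,1\}^d$ has birth rates at most $r\ge1$, and that its nonzero marginals stay above $\beta$ when coordinates are pinned to $1$. Their theorem bounds the inverse log-Sobolev constant of Glauber dynamics by $O(rd\,\delta^{-1}\log(rd/\beta))$. That is a stronger type of inequality under additional hypotheses, and it loses a factor $\log d$. The entropy factorization theorems of \cite{CLV21,GP26} also require marginal lower bounds. Our inequalities require none, do not depend on $d$, and allow unbounded coordinates.

\paragraph{Nonquadratic costs.}
The cost $\psi_1$ is Wu's \cite{Wu00}. Entropy inequalities restricted to bounded logarithmic gradients were proved by Bobkov and Ledoux \cite{BL97} for the exponential law and by Joulin and Privault \cite{JP04} for the geometric law. Gentil's continuous inequality \cite{Gen08}, whose cost is adapted to the potential, suggested the search for $\psi_\delta$. Miclo's analysis of Laguerre operators with small parameter \cite{Mic03} is a continuous precedent for the failure at $\delta<1$.

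\subsection{Organization}

Section~\ref{sec:prelim} records elementary identities. Section~\ref{sec:bochner} proves the Bochner formula and a general entropy criterion. Theorems~\ref{thm:main} and~\ref{thm:constants} are proved in Section~\ref{sec:opt}, and Theorem~\ref{thm:conc} in Section~\ref{sec:conc}. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:rep} and the examples.

\section{Preliminaries}\label{sec:prelim}

We write $|x|=\sum_ix_i$ and $\nabla_ig(x)=g(x+e_i)-g(x)$. The entropy is $\Ent_\mu[f]=\E_\mu[f\log f]-\E_\mu[f]\log\E_\mu[f]$. A term that carries a zero rate is always omitted. The definitions give
\begin{equation}\label{eq:db}
\mu(x)b_i(x)=(x_i+1)\mu(x+e_i),\qquad b_{ij}(x)=b_i(x)b_j(x+e_i).
\end{equation}
Let $\nu$ be the probability measure proportional to $f\mu$. By \eqref{eq:db},
\begin{equation}\label{eq:nu}
\frac{\Ent_\mu[f]}{\E_\mu f}=\mathrm{KL}(\nu\|\mu),\qquad
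\frac{\cI_c(f)}{\E_\mu f}=\E_{x\sim\nu}\Big[\sum_i x_i\,\frac{c(\theta_i(x-e_i))}{\theta_i(x-e_i)}\Big].
\end{equation}
For any event $A$, data processing gives
\begin{equation}\label{eq:event}
\mathrm{KL}(\nu\|\mu)\ge\nu(A)\log(1/\mu(A))-\log2.
\end{equation}
Finally, $\mu_N$ denotes $\mu$ conditioned on $\{0,\dots,N\}^d$. At a state $x$, this truncation deletes the coordinates with $x_i=N$ from $b$ and $H$. It can only increase the remaining diagonal entries of $H$, and it changes nothing else. In particular it preserves \eqref{eq:ulc}, as observed in \cite{CW26}.

\section{Nonlinear Bakry--\'Emery Theory for Birth-Death Chains}\label{sec:bochner}

\subsection{Profiles}

\begin{definition}
Let $1<\Theta\le\infty$. Let $p$ be positive and piecewise continuous on $(0,\Theta)$, with $p(r)=1+O(r)$ as $r\to0$. Set
\[
\xi(\theta):=\int_1^\theta p(r)\,dr,\qquad u(\theta):=\int_1^\theta\frac{p(r)}r\,dr,\qquad \psi(\theta):=\theta u(\theta)-\xi(\theta).
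\]
We call $\xi$ a \emph{profile} with cost $\psi$ if $u(\theta)\to\infty$ as $\theta\to\Theta$. The profile is \emph{admissible} if
\[
Q(s,t,R):=s\,\xi(tR)\big(u(sR)-u(s)\big)-\xi(t)\big(\xi(sR)-\xi(s)\big)\ge0
\]
whenever $s,t,sR,tR\in(0,\Theta)$.
\end{definition}

Since $\psi'=u$, the cost is convex and nonnegative. We extend it to $0$ and to a finite $\Theta$ by limits, and by $+\infty$ beyond $\Theta$. It grows superlinearly, and
\begin{equation}\label{eq:zero}
\psi(\theta)=\psi(0)+\theta\log\theta+O(\theta)\qquad(\theta\to0).
\end{equation}
A change of variables gives
\begin{equation}\label{eq:Q}
Q(s,t,R)=s\int_1^R p(sr)\Big(\frac{\xi(tR)}r-\xi(t)\Big)\,dr.
\end{equation}

\begin{lemma}\label{lem:convex}
Every convex profile is admissible.
\end{lemma}

\begin{proof}
Since $\xi$ is convex and $\xi(0+)<0$, the ratio $\xi(\theta)/\theta$ is increasing. For $1\le r\le R$ we get $\xi(tR)\ge\xi(tr)\ge r\xi(t)$, so the integrand in \eqref{eq:Q} is nonnegative. For $R\le r\le1$, both inequalities and the orientation of the integral are reversed.
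\end{proof}

\subsection{A Nonlinear Bochner Formula}

Let $S$ be finite, and let $f>0$ have all its ratios $\theta_i(x)$ in $(0,\Theta)$. Write $\xi_i=\xi(\theta_i)$ and $u_i=u(\theta_i)$. By \eqref{eq:db},
\begin{equation}\label{eq:G}
\frac{\partial\,\cI_\psi(f)}{\partial f(x)}=\mu(x)G(x),\qquad
G(x):=\sum_i x_iu_i(x-e_i)-\sum_i b_i(x)\xi_i(x).
\end{equation}
For $x+e_i+e_j\in S$ put
\[
R_{ij}(x):=\frac{f(x)f(x+e_i+e_j)}{f(x+e_i)f(x+e_j)}.
\]
This is symmetric in $i,j$, and $\theta_i(x+e_j)=\theta_i(x)R_{ij}(x)$.

\begin{theorem}[Nonlinear Bochner Formula]\label{thm:bochner}
In this setting,
\[
\E_\mu\Big[f\sum_j b_j\xi_j\nabla_jG\Big]
=\E_\mu\Big[f\Big(\sum_j b_j\xi_ju_j+\sum_{i,j}H_{ij}\xi_i\xi_j+\sum_{i,j}b_{ij}Q(\theta_i,\theta_j,R_{ij})\Big)\Big].
\]
\end{theorem}

\begin{proof}
For $x+e_j\in S$, the product rule gives
\[
\nabla_jG(x)=u_j(x)-\sum_i\nabla_jb_i(x)\,\xi_i(x)-\sum_i b_i(x+e_j)\nabla_j\xi_i(x)+\sum_i x_i\nabla_ju_i(x-e_i).
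\]
Multiply by $\mu(x)f(x)b_j(x)\xi_j(x)$ and sum over $x$ and $j$. Because $-b_j\nabla_jb_i=H_{ij}$, the first two terms give the first two sums in the statement. The third term gives
\[
-\E_\mu\Big[f\sum_{i,j}b_{ij}\,\xi(\theta_j)\big(\xi(\theta_iR_{ij})-\xi(\theta_i)\big)\Big].
\]
In the fourth term substitute $x=y+e_i$. By \eqref{eq:db}, we have $\mu(x)x_if(x)b_j(x)=\mu(y)f(y)\theta_i(y)b_{ij}(y)$, also when $i=j$. So this term gives
\[
\E_\mu\Big[f\sum_{i,j}b_{ij}\,\theta_i\,\xi(\theta_jR_{ij})\big(u(\theta_iR_{ij})-u(\theta_i)\big)\Big].
\]
The last two displays add up to the sum involving $Q$.
\end{proof}

\subsection{An Entropy Criterion}

\begin{theorem}\label{thm:crit}
Let $\xi$ be an admissible profile with cost $\psi$. Suppose that, for all $x\in S$ and $t\in(0,\Theta)^d$,
\begin{equation}\label{eq:crit}
\sum_{i,j}H_{ij}(x)\xi(t_i)\xi(t_j)+\sum_i b_i(x)\xi(t_i)\big(u(t_i)-\log t_i\big)\ge0.
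\end{equation}
Then $\Ent_\mu[f]\le\cI_\psi(f)$ for every positive $f\in L^1(\mu)$.
\end{theorem}

\begin{proof}
First let $S$ be finite, and fix $\eta>0$. Extend $\cI_\psi$ to $f\ge0$ as follows: when $f(x)=0$, read $f(x)\psi(\theta_i(x))$ as $0$ if $f(x+e_i)=0$, and as $+\infty$ otherwise. This extension is lower semicontinuous because $\psi$ is superlinear. Hence the $1$-homogeneous functional
\[
Z(f):=\Ent_\mu[f]-(1+\eta)\cI_\psi(f)
\]
has a maximizer $f$ on the compact set $\{f\ge0:\E_\mu f=1\}$. Since $Z(f)\ge Z(1)=0$, we have $\cI_\psi(f)<\infty$.

\emph{The maximizer is positive.}
Finiteness of $\cI_\psi(f)$ makes $\{f>0\}$ downward closed. Suppose $x$ is a minimal point of $S$ with $f(x)=0$. Then $|x|\ge1$, and $f$ is positive at the lower neighbors of $x$ and zero at its upper neighbors. Raise $f(x)$ to $\eps$. The entropy changes by $\mu(x)\eps\log\eps+O(\eps)$. By \eqref{eq:db} and \eqref{eq:zero}, $\cI_\psi$ changes by $|x|\mu(x)\eps\log\eps+O(\eps)$. After renormalization, $Z$ has changed by
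\[
\big((1+\eta)|x|-1\big)\mu(x)\,\eps\log(1/\eps)+O(\eps).
\]
This is positive for small $\eps$, a contradiction.

\emph{Its ratios lie below $\Theta$.}
Suppose some ratio equals $\Theta<\infty$, and replace $f$ by $f+\eps$. Since $\Theta>1$, each such ratio decreases by an amount of order $\eps$. As $\psi'(\theta)\to\infty$ at $\Theta$, the difference quotient of the corresponding term of $\cI_\psi$ tends to $-\infty$. The other terms, the entropy, and the normalization change by $O(\eps)$. This again contradicts maximality.

\emph{The maximizer is constant.}
We may now differentiate $Z$ at $f$. By \eqref{eq:G}, the function $\log f-(1+\eta)G$ is constant, so $\log\theta_j=(1+\eta)\nabla_jG$. Put
\[
J:=\E_\mu\Big[f\sum_jb_j\,\xi(\theta_j)\log\theta_j\Big].
\]
Theorem~\ref{thm:bochner}, admissibility, and \eqref{eq:crit} give
\[
J=(1+\eta)\,\E_\mu\Big[f\sum_jb_j\xi_j\nabla_jG\Big]\ge(1+\eta)J.
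\]
Thus $J\le0$. But $\xi(\theta)\log\theta>0$ for $\theta\ne1$, so every ratio equals $1$. Hence $f\equiv1$ and $\max Z=0$. Letting $\eta\to0$ settles the finite case.

For general $S$, each truncation $\mu_N$ inherits \eqref{eq:crit}: take $t_i=1$ on the deleted coordinates. Apply the finite case to $\mu_N$. Its right side is at most $\cI_\psi(f)/\mu(\{0,\dots,N\}^d)$. Its left side tends to $\Ent_\mu[f]$, because $f\in L^1(\mu)$ and $f\log f$ is bounded below.
\end{proof}

\section{Optimal Entropy Inequalities}\label{sec:opt}

\subsection{The Entropy Inequality for $\delta$-ULC Measures}

For $\delta\le1$, take $p(\theta)=1/(1-\kappa\theta)$ and $\Theta=1/\kappa\in(1,\infty]$. Then
\begin{equation}\label{eq:exact}
\xi(\theta)=\frac1\kappa\log\frac{\delta}{1-\kappa\theta},\qquad u(\theta)=\log\theta+\kappa\xi(\theta),
\end{equation}
where $\xi(\theta)=\theta-1$ if $\kappa=0$. This profile is convex and has cost $\psi_\delta$. For $\delta>1$ the same formula is concave, and we modify it for large $\theta$.

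\begin{lemma}\label{lem:cap}
Let $\delta>1$. The profile given by $p(\theta)=1/\min\{1-\kappa\theta,4\delta\}$ and $\Theta=\infty$ is admissible. Its cost is $\bar\psi_\delta$.
\end{lemma}

\begin{proof}
The second claim holds because $1-\kappa T=4\delta$. For the first, we begin with the bound
\begin{equation}\label{eq:quarter}
\frac{\xi(r)}r-p(r)\le\frac1{4\delta}\qquad(r>1).
\end{equation}
For $r\le T$, put $z=(1-\kappa r)/\delta>1$. Then
\[
\frac{\xi(r)}{r}\le\frac{\xi(r)}{r-1}=\frac{\log z}{\delta(z-1)}\le\frac1{\delta\sqrt z},\qquad p(r)=\frac1{\delta z},
\]
and \eqref{eq:quarter} follows from $z^{-1/2}-z^{-1}\le1/4$. It extends to $r>T$ because $\xi(r)-rp(r)$ is constant there.

Next we claim that
\begin{equation}\label{eq:growth}
\xi(v)\log(v/t)\ge(v/t-1)\,\xi(t)\qquad(1<t\le v).
\end{equation}
The two sides agree at $v=t$. The derivative of their difference in $v$ is
\[
\int_t^v\Big(p(v)+p(r)-\frac{\xi(r)}r\Big)\frac{dr}r,
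\]
which is nonnegative by \eqref{eq:quarter} and $p\ge1/(4\delta)$.

Now let $A$ be the average of $1/r$ between $1$ and $R$ with weight $p(sr)$. By \eqref{eq:Q}, we must show that $A\xi(tR)\ge\xi(t)$ for $R>1$, and the reverse for $R<1$.

Let $R>1$. The weight is nonincreasing, so $(\log R)/(R-1)\le A\le1$. If $t>1$, apply \eqref{eq:growth} to the pair $t<tR$. If $t\le1$, then $\xi(t)\le0$ and $A\xi(tR)\ge A\xi(t)\ge\xi(t)$.

Let $R<1$. Since $rp(sr)$ is nondecreasing, $A$ is at most the average of $1/r$ with weight $1/r$. Thus $1\le A\le(1/R-1)/\log(1/R)$. If $tR>1$, apply \eqref{eq:growth} to the pair $tR<t$. Otherwise $A\xi(tR)\le\xi(tR)\le\xi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Use the profile \eqref{eq:exact} for $\delta\le1$ and that of Lemma~\ref{lem:cap} for $\delta>1$. Both are admissible. In both cases $u(\theta)-\log\theta-\kappa\xi(\theta)$ vanishes at $1$ and has derivative $(p(\theta)(1-\kappa\theta)-1)/\theta\ge0$. Hence
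\[
\xi(\theta)\big(u(\theta)-\log\theta\big)\ge\kappa\,\xi(\theta)^2.
\]
So \eqref{eq:ulc} implies \eqref{eq:crit}, and Theorem~\ref{thm:crit} applies.
\end{proof}

\subsection{Optimality of the Cost}

Ratios above $1/\kappa$ are ruled out by a two-dimensional example. In it, the presence of particles in the first coordinate forces a large deviation of the second.

\begin{proposition}\label{prop:infinite}
Let $0<\delta<1$ and $\theta>1/\kappa$. Every $\delta$-valid cost has $c(\theta)=\infty$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(1/\theta,\kappa)$. Let $N$ be large and $K=\lceil\sqrt N\rceil$. On $\{0,\dots,K\}\times\{0,\dots,N\}$, let $\mu$ be proportional to
\[
g(0,n)=\frac{(\gamma N)^n}{n!},\qquad
g(k,n)=\frac{\gamma^{k-1}}{kN^4}\cdot\frac{(\gamma N)^NN^{2(n-N)}}{n!}\quad(k\ge1).
\]
The nonzero birth rates are, with $k\ge1$,
\[
b_1(0,n)=N^{-4}(\gamma/N)^{N-n},\quad b_1(k,n)=\gamma k,\quad b_2(0,n)=\gamma N,\quad b_2(k,n)=N^2.
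\]

To check \eqref{eq:ulc}, restrict to the coordinates with $b_i>0$ and divide the $(i,j)$ entry by $b_ib_j$. The diagonal entries become $(\kappa-\nabla_ib_i)/b_i>0$. The off-diagonal entry becomes $-\nabla_1b_2/b_2$, which vanishes when $k\ge1$. When $k=0$, it has absolute value at most $N/\gamma$, while the diagonal entries are at least $(\kappa-\gamma)N^4$ and $1/N$. So $\mu$ is $\delta$-ULC for large $N$.

Put $P=g(0,N)\le(e\gamma)^N$. For $k\ge1$ we have $g(k,n-1)\le g(k,n)/N$, so $\{k\ge1\}$ has total weight $O(P)$. Markov's inequality for a Poisson variable gives $\sum_ng(0,n)\ge(1-\gamma)e^{\gamma N}$. Since $1+\log\gamma<\gamma$, it follows that $\mu(k\ge1)\le e^{-\Omega(N)}$.

Take $f(k,n)=\theta^{k+\min\{n,N-1\}}$ and $\nu\propto f\mu$. Because $\gamma\theta>1$, we have $f(0,n)g(0,n)\le\theta^NP$. Comparison with the point $(K,N)$ gives, for large $N$,
\[
\nu(k=0)\le(N+1)KN^4(\gamma\theta)^{1-K}\le1/N.
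\]
Also $\nu(n<N\mid k\ge1)\le2/N$, since $f$ is nondecreasing in $n$. Every ratio of $f$ equals $\theta$, except for the steps from $n=N-1$ to $n=N$, where it equals $1$. By \eqref{eq:nu} and \eqref{eq:event},
\[
\frac{\cI_c(f)}{\E_\mu f}=\frac{c(\theta)}\theta\,\E_\nu\big[k+n\mathbf 1_{\{n<N\}}\big]\le c(\theta)(K+3),\qquad
\frac{\Ent_\mu[f]}{\E_\mu f}=\Omega(N).
\]
Letting $N\to\infty$ forces $c(\theta)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Consider the following measure $\mu$ on $\N$:
\begin{itemize}
\item the geometric law $\mu(n)=\delta\kappa^n$ if $\delta<1$;
\item the Poisson law with mean $1$ if $\delta=1$;
\item the Bernoulli law with mean $1-1/\delta$ if $\delta>1$.
\end{itemize}
Each has $\nabla b=\kappa$ wherever $b>0$, so it is $\delta$-ULC. Let $f(n)=\theta^n$ with $\kappa\theta<1$. In the three cases, $\E_\mu f$ equals $\delta/(1-\kappa\theta)$, $e^{\theta-1}$, and $(1-\kappa\theta)/\delta$. The mean $m$ of $\nu\propto f\mu$ equals $|\kappa|\theta/(1-\kappa\theta)$ if $\delta\neq1$, and $\theta$ if $\delta=1$. Substituting in \eqref{eq:nu} gives
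\[
\frac{\Ent_\mu[f]}{\E_\mu f}=m\log\theta-\log\E_\mu f=\frac m\theta\,\psi_\delta(\theta),\qquad
\frac{\cI_c(f)}{\E_\mu f}=\frac m\theta\,c(\theta).
\]
Hence $c(\theta)\ge\psi_\delta(\theta)$.

If $\kappa\theta=1$, use the same $f$ with the truncated geometric law $\mu_N$. Now $\nu$ is uniform on $\{0,\dots,N\}$, so
\[
\frac N2\log\theta-O(\log N)\le\frac{N}{2\theta}\,c(\theta).
\]
This gives $c(\theta)\ge\theta\log\theta=\psi_\delta(\theta)$. The case $\kappa\theta>1$ is Proposition~\ref{prop:infinite}.
\end{proof}

For $\delta<1$, the same computation gives equality in part 1 for every product of negative binomial laws with rates $b_i(x)=\kappa(x_i+r_i)$ and every $f(x)=\prod_iz_i^{x_i}$ with $\kappa z_i<1$. Products of Poisson laws do the same for $\delta=1$.

\subsection{Modified Log-Sobolev Constants}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
For $\delta<1$, Proposition~\ref{prop:infinite} shows that no finite multiple of $\psi_1$ or $\varphi$ is $\delta$-valid. For $\delta=1$, apply Theorem~\ref{thm:main}, noting that $\varphi\ge\psi_1$ and $\varphi/\psi_1\to1$ at infinity.

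Let $\delta>1$, and let $\xi$ be the profile of Lemma~\ref{lem:cap}. Differentiation shows that
\begin{equation}\label{eq:three}
\Big(\frac{\bar\psi_\delta}{\theta}\Big)'=\frac{\xi(\theta)}{\theta^2},\qquad
\Big(\frac{\psi_1}{\theta}\Big)'=\frac{\theta-1}{\theta^2},\qquad
\Big(\frac{\varphi}{\theta}\Big)'=\frac{\theta-1+\log\theta}{\theta^2}.
\end{equation}
Since $\xi$ is concave, $\xi(\theta)/(\theta-1)$ is nonincreasing. Its limit at $0$ is $(\log\delta)/(\delta-1)$. Integrating \eqref{eq:three} from $1$ gives $\bar\psi_\delta\le\frac{\log\delta}{\delta-1}\psi_1$. The ratio $\psi_\delta/\psi_1$ tends to the same constant at $0$. The two parts of Theorem~\ref{thm:main} now identify $w(\delta)$.

Put $\rho_*=\inf_{\theta\ne1}\varphi/\psi_\delta$. The limit $\theta\to1$ gives $\rho_*\le2\delta$. Also $\varphi''\ge\delta\psi_\delta''$, because $(1+\theta)(1-\kappa\theta)\ge\delta\theta$, so $\rho_*\ge\delta$. By Theorem~\ref{thm:main}, it remains to show that $\rho_*\bar\psi_\delta\le\varphi$. This holds on $(0,T]$ by definition. For $\theta\ge T$,
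\[
\frac{\xi(\theta)}{\theta-1}\le\frac{\xi(T)}{T-1}=\frac{\log4}{3\delta}\le\frac1{2\delta}\le\frac1{\rho_*}.
\]
By \eqref{eq:three}, $(\varphi-\rho_*\bar\psi_\delta)/\theta$ is therefore nondecreasing on $[T,\infty)$, and so stays nonnegative. Finally, the upper bounds on both constants came from the Bernoulli law alone.
\end{proof}

\section{Negative Binomial Domination and Concentration}\label{sec:conc}

Let $0<\delta\le1$, let $\xi$ be as in \eqref{eq:exact}, and put $\omega(\theta):=\psi_\delta(\theta)/\theta$. We use Herbst's argument along a curved path of tilts, as was done in \cite{CW26} for linear functions at $\delta=1$.

\begin{lemma}\label{lem:omega}
If $|\log\theta|\le y<\delta$, then $\omega(\theta)\le y+(\delta-y)\log(1-y/\delta)$.
\end{lemma}

\begin{proof}
The right side equals $\int_0^y-\log(1-s/\delta)\,ds$. The derivative of $\omega$ with respect to $\log\theta$ is $\xi(\theta)/\theta$. So it suffices to prove $|\xi(\theta)|/\theta\le-\log(1-s/\delta)$ for $s=|\log\theta|<\delta$.

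If $\theta>1$, then $\kappa\theta\le(1-\delta)e^\delta<1$. Put $z=(1-1/\theta)/\delta\le s/\delta$. By convexity of $-\log(1-z)$,
\[
\frac{\xi(\theta)}\theta=\frac{-\log(1-\kappa\theta z)}{\kappa\theta}\le-\log(1-z),
\]
where the middle expression is read as $z$ if $\kappa=0$. If $\theta<1$, convexity of $\xi$ gives $|\xi(\theta)|/\theta\le(e^s-1)/\delta$. This is at most $-\log(1-s/\delta)$, by comparison of power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Assume first that $S$ is finite. Given a path $(f_s)_{s\in[0,1]}$ with $f_0=1$, write $\chi(s)=\log\E_\mu f_s$ and $\nu_s\propto f_s\mu$. For each path below we show that $s\chi'(s)\le\chi(s)$. Then $\chi(s)/s$ is nonincreasing, so $\chi(1)\le\chi'(0)$.

\emph{Domination.}
Define $z_i(s)$ by $\xi(z_i(s))=s\xi(z_i)$, and let $f_s(x)=\prod_iz_i(s)^{x_i}$. Since $\log\theta-\omega(\theta)=\xi(\theta)/(\theta\xi'(\theta))$, we have
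\[
\log z_i(s)-\omega(z_i(s))=s\,(\log z_i(s))'.
\]
Theorem~\ref{thm:main} and \eqref{eq:nu} therefore give $s\chi'\le\chi$. As $\chi'(0)=\delta\sum_im_i\xi(z_i)$, the first claim follows.

\emph{Bernstein inequality.}
Suppose first that $L<\delta$. Put
\[
y_i(s)=\delta\big(1-(1-L_i/\delta)^s\big),\qquad \alpha_i(s)=y_i(s)-sL_i,\qquad f_s(x)=e^{sF(x)+\langle\alpha(s),x\rangle}.
\]
The function $y_i$ is concave and increases from $0$ to $L_i$, so $\alpha_i\ge0$. Hence the ratios of $f_s$ satisfy $|\log\theta_i|\le y_i<\delta$. Lemma~\ref{lem:omega} gives
\[
\omega(\theta_i)\le y_i-sy_i'=\alpha_i-s\alpha_i'.
\]
On the other hand,
\[
\mathrm{KL}(\nu_s\|\mu)=s\chi'-\chi+\sum_i(\alpha_i-s\alpha_i')\,\E_{\nu_s}[x_i].
\]
By Theorem~\ref{thm:main} and \eqref{eq:nu}, again $s\chi'\le\chi$. Therefore
\[
\log\E_\mu e^{F-\E_\mu F}\le\sum_im_i\big(-\delta\log(1-L_i/\delta)-L_i\big)\le\frac{V}{2(\delta-L)}.
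\]
For general $F$ we may assume $V>0$, since otherwise $F$ is constant. Apply the last bound to $\lambda F$ with $\lambda=\delta t/(V+Lt)$, and use Markov's inequality.

For infinite $S$, apply these results to $\mu_N$. The first claim with all $z_i=1/2$ gives
\[
\mu(0)\le\exp\big(\delta\,\xi(1/2)\,\E_{\mu_N}|x|\big).
\]
Since $\xi(1/2)<0$, the truncated means are bounded. So each $m_i$ is finite and $F$ is integrable. Both exponential moment bounds pass to the limit by Fatou's lemma.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Repulsive Systems and the Hardcore Model}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Take $p(\theta)=1/(1-\kappa\theta)$ for $\theta\le1$ and $p(\theta)=M$ for $\theta>1$. The profile is convex, hence admissible. Its cost is at most $M\psi_1$, because $p\le M$. It remains to check \eqref{eq:crit}.

Write $\xi_i=\xi(t_i)$ and $B=\{i:t_i>1/\kappa\}$. We have $\xi\ge-\ell$, where $\ell=\kappa^{-1}\log(1/\delta)$. Repulsiveness says that $H_{ij}\ge0$ and $\sum_{j\ne i}H_{ij}\le\Lambda b_i$. Drop the terms with $i,j\in B$, and apply \eqref{eq:ulc} to the coordinates outside $B$. This gives
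\[
\sum_{i,j}H_{ij}\xi_i\xi_j\ge-\kappa\sum_{i\notin B}b_i\xi_i^2-2\Lambda\ell\sum_{i\in B}b_i\xi_i.
\]
The second sum in \eqref{eq:crit} compensates for each coordinate separately.
\begin{itemize}
\item If $t\le1$, then $u(t)-\log t=\kappa\xi(t)$.
\item If $1<t\le1/\kappa$, then $\kappa(t-1)\le\frac{\kappa(1+t)}2\log t\le(1-\frac\delta2)\log t$. Since $M\ge2/\delta$, we get $u(t)-\log t=(M-1)\log t\ge\kappa\xi(t)$.
\item If $t>1/\kappa$, then $u(t)-\log t\ge(M-1)\log(1/\kappa)\ge2\Lambda\ell$.\qedhere
\end{itemize}
\end{proof}

\begin{example}[Hardcore Model]\label{ex:hc}
Let $\mu(I)\propto\lambda^{|I|}$ on the independent sets of a graph with $n$ vertices, maximum degree $\Delta\ge1$, and least adjacency eigenvalue $-\lambda^\star$. On the unblocked vertices, $b_i=\lambda$ and $H=\lambda^2(\mathrm{Id}+A)$, where $A$ is the induced adjacency matrix. By interlacing, $\mu$ is $\delta$-ULC whenever $\lambda(\lambda^\star-1)\le1-\delta$, as in \cite{CCCYZ25}. For such $\delta\in(0,1]$ and every $1$-Lipschitz $F$, Theorem~\ref{thm:conc} gives the degree-free bound
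\[
\mathbf{Pr}\big[|F-\E F|\ge t\big]\le2\exp\Big(-\frac{\delta t^2}{2(\E|I|+t)}\Big).
\]

The measure is also $\lambda\Delta$-repulsive. A random $\Delta$-regular graph has $\lambda^\star\le2\sqrt\Delta+1$ with probability $1-o_n(1)$ \cite{Fri08}. If $\lambda\le K(\log\Delta)/\Delta$ and $\Delta$ is large in terms of $K$, we may take $\kappa=2K(\log\Delta)/\sqrt\Delta$. Then $M\le2+4K+o_\Delta(1)$. The Dirichlet form of Glauber dynamics is $\cE/((1+\lambda)n)$. So its modified log-Sobolev constant is at least $1/((2+4K+o_\Delta(1))n)$.
\end{example}

\begin{example}[Dependence on $\Lambda$]\label{ex:bip}
Fix $\delta<1$, and take the complete bipartite graph $K_{2,\Delta}$ with $\lambda=\kappa/\sqrt{2\Delta}$. The hardcore measure is $\delta$-ULC and $\Lambda$-repulsive with $\Lambda=\lambda\Delta$. Let $\{v,v'\}$ be the small side, and put $Y=(1+\lambda)^\Delta=e^{\Lambda+O(1)}$. Let $f$ equal $Y/\lambda$ on $\{v\}$ and $\{v'\}$, equal $\Lambda Y/\lambda^2$ on $\{v,v'\}$, and equal $1$ elsewhere.

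The configuration $\{v,v'\}$ has $\nu$-mass $\Lambda/(\Lambda+3)$ and $\mu$-mass at most $1/Y$. So \eqref{eq:event} gives $\mathrm{KL}(\nu\|\mu)\ge(1-o(1))\Lambda$. By \eqref{eq:nu},
\[
\frac{\cE(\log f,f)}{\E_\mu f}\le2\log\frac\Lambda\lambda+\frac2{\Lambda+3}\log\frac Y\lambda=O_\delta(\log\Lambda).
\]
Thus the constant in Theorem~\ref{thm:rep} must be $\Omega_\delta(\Lambda/\log\Lambda)$.
\end{example}

\subsection{A Slowly Mixing $\delta$-ULC Measure}

\begin{proposition}\label{prop:slow}
Let $0<\delta<1$. For all large $d$ there is a $\delta$-ULC measure on $\{0,1\}^d$, with birth rates at most $1$ and $\log(1/\min\mu)=O_\delta(d)$, whose birth-death chain has mixing time at least $d/16$.
\end{proposition}

The mixing bound $O(\delta^{-1}\log(1/\min\mu))$ given by the spectral gap therefore has the right order in $d$.

\begin{proof}
Let $h(x)=\min\{i:x_i=1\}$, with $h(0)=d+1$. Put $q=\kappa/3$ and $\mu(x)\propto q^{2(d+1-h(x))}$. An empty site $i$ has $b_i=q^{2\max\{h-i,0\}}$, and empty sites $i<j$ have $b_{ij}=b_i$. Hence
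\[
\frac{|H_{ij}|}{\sqrt{b_ib_j}}=(1-b_j)\sqrt{b_i/b_j}\le q^{j-i}.
\]
The off-diagonal row sums of this normalized matrix are at most $2q/(1-q)\le\kappa$, and $H_{ii}\ge0$. Diagonal dominance gives \eqref{eq:ulc}. Moreover $\mu(h=i)\le(2q^2)^{d+1-i}$, so $\mu(h\le d/2)\to0$.

Start the chain with a tagged particle at site $1$ and independent uniform bits elsewhere. When the tagged particle dies, pass the tag to the next particle on its right, or to position $d+1$ if there is none. While a tagged particle lives, the sites on its right flip independently at rate $1$ in each direction. They therefore remain independent and uniform given the history of the tag.

So the tag moves at rate $1$, with jumps of mean at most $2$, and $\E h(X_t)\le1+2t$. At $t=d/16$, Markov's inequality gives $\mathbf{Pr}[h(X_t)\le d/2]\ge3/4-2/d$. The total variation distance to $\mu$ is thus at least $3/4-o(1)$.
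\end{proof}

\end{document}
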